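# Generalized Gizatullin surfaces: the complete list, infinite transitivity, and the density property

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a normal complex affine surface. Let $L$ be the Lie algebra generated by its complete algebraic vector fields, and $G=\mathrm{AAut}_{\rm hol}(X)$ the group generated by their flows. The surface is *generalized Gizatullin* if $G$ has an open orbit with finite complement.

A smooth $X$ has the *algebraic density property* (ADP) if $L$ is the algebra $\mathrm{Vec}(X)$ of all algebraic vector fields. It has the *density property* (DP) if complete holomorphic fields generate a dense Lie subalgebra of all holomorphic fields.

A *completion* $(Y,D)$ is a smooth projective surface with a nodal curve $D$ whose complement is the minimal resolution of $X$. We identify $D$ with its dual graph, weighted by self-intersections. A *fork* is a rational vertex of valency 3, its *centre*, together with two adjacent rational $(-2)$-vertices of valency 1, its *tips*. Consider the following graphs of rational curves.

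- **I.** A chain containing a $0$-vertex. These are the Gizatullin surfaces and $\mathbb C\times\mathbb C^*$.
- **II.** A cycle with two adjacent $0$-vertices.
- **III, IV.** A chain containing a $0$-vertex, with a fork attached at one end, respectively at both ends.
- **V.** Two forks with adjacent centres, of weights $-1$ and $m\ge-1$.
- **$S_m$**, $m\ge -1$. A vertex $E$ of weight $m$ with three $(-2)$-tips $T_1,T_2,T_3$.

### Previous results

Extending Gizatullin's work [Gi], Kaliman, Kutzschebauch and Leuenberger [KKL, Theorem 1.4] state that the generalized Gizatullin surfaces are those of types I–V and $S_{-1}$, with further normalizations of the weights. They prove transitivity for smooth surfaces of type II, and for smooth Gizatullin surfaces whose feathers are all $(-1)$-curves. Infinite transitivity is known for special families, such as Gizatullin surfaces on their open orbit and Markov-type surfaces [A2].

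Andrist, Kutzschebauch and Poloni [AKP] ask which smooth generalized Gizatullin surfaces have the (algebraic) density property. The ADP is known for Danielewski surfaces [KK1], Danilov–Gizatullin surfaces [D], and Gizatullin surfaces with four boundary curves [AKP]. Andrist [A1] proved the DP for smooth Gizatullin surfaces with a reduced degenerate fibre. He asked whether these have the ADP, and conjectured the ADP for every algebraically homogeneous Gizatullin surface.

### New results

The list in [KKL] omits the infinite family $S_m$, $m\ge0$. We complete it and strengthen its conclusion. A *fibration* is a regular function whose general fibre is $\mathbb C$ or $\mathbb C^*$.

**Theorem A.** For a normal affine surface $X$ the following are equivalent.

(a) $X$ is generalized Gizatullin.

(b) $G$ has an open orbit with finite complement, and is $r$-transitive on it for every $r$.

(c) Finitely many fibrations define a finite morphism $X\to\mathbb C^N$.

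(d) $X$ has a completion of type I–V or $S_m$ with $m\ge-1$.

**Theorem B.** Let $X$ be a smooth affine surface. Then $L$ has finite codimension in $\mathrm{Vec}(X)$ if and only if $X$ satisfies (d), has logarithmic Kodaira dimension $\bar\kappa(X)=-\infty$, and is not of type $S_{-1}$. These conditions always hold in types I, III and $S_m$ with $m\ge0$. When they hold:

- $X$ has the ADP if and only if $G$ has no fixed point;
- $X$ has the DP if and only if $\mathrm{Aut}_{\rm hol}(X)$ is transitive.

This characterizes the ADP among all smooth affine surfaces. It proves Andrist's conjecture, because the finite fixed set of $G$ is invariant under algebraic automorphisms. With the transitivity result [A1, Proposition 4.1], it also answers his question positively.

**Theorem C.** For every normal Gizatullin surface, $\mathrm{Aut}_{\rm hol}(X)$ is $r$-transitive on the whole smooth locus, for every $r$. Every smooth Gizatullin surface has the DP.

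**Theorem D.** Every type $S_m$, $m\ge0$, is realized by smooth affine surfaces, and none of them is in the list of [KKL]. Type $S_0$ contains smooth surfaces with the ADP and finite algebraic automorphism group. It also contains a smooth surface on which $G$ has a fixed point.

Thus the fixed-point condition in Theorem B cannot be read off the graph. We do not decide whether every smooth Gizatullin surface has the *algebraic* density property.

The use of invariant curves in §3 follows [KKL], and the strategy of finding a module inside $L$ follows [KK2]. Section 6 combines a chain of charts, as in [A1], with exponential changes of coordinates, as in [FM].

## 2. Preliminaries

The curve $D$ is connected and supports a divisor of positive square. Two fibrations are *independent* if they are algebraically independent. Otherwise they differ by a Möbius transformation. A curve is *vertical* for $f$ if $f$ is constant on it, possibly infinite, and *horizontal* otherwise.

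A completion is *minimal* if $D$ contains no $(-1)$-curve of valency at most 2. It is *adapted* to $f$ if $f$ extends to a morphism $Y\to\mathbb P^1$ and no such curve is vertical. We use the following known facts.

**(F1)** [KKL, Theorem 1.5] If $G$ has an open orbit, then $X$ is rational and every complete algebraic field *preserves* some fibration: its flow maps fibres to fibres.

**(F2)** [KKL, Proposition 6.5] For each fibration $f$ there is a complete algebraic field $v_f$ whose general orbits are the general fibres. The fields $a(f)v_f$, with $a$ a polynomial, are complete. For a $\mathbb C$-fibration, $v_f$ is locally nilpotent, and $a(f)yv_f$ is complete whenever $v_f^2(y)=0$.

**(F3)** [KKL, Proposition 4.6, Remark 4.7] On an adapted completion, a fibre contained in $D$ is either a $0$-vertex of valency at most 2, or $2E+T_1+T_2$ for a fork with $E^2=-1$. Conversely, if all components of $D$ are rational, every such divisor is the fibre at infinity of a fibration.

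**(F4)** [FKZ], [KKL, Proposition 3.4, Corollary 3.5] All minimal completions have the same irrational components, the same vertices of valency at least 3, and the same fork centres. If all remaining weights are at most $-2$, the minimal completion is unique.

**(F5)** Fibres of a ruling are normal crossing trees. A $(-1)$-curve in a fibre meets at most two other components. If it has multiplicity one, the fibre contains another $(-1)$-curve. A fibre can be contracted onto any component of multiplicity one.

**(F6)** [N] The tangent space of a $G$-orbit, in $X_{\rm reg}$ or a power of it, is spanned by the values of $L$.

We also use *elementary transformations* at a $0$-vertex $C$ that is an end vertex or has exactly two distinct neighbours. They are isomorphisms off $C$, and can give a chosen neighbour any weight.

Call a fibre of $f$ *ordinary* if, on an adapted completion, its closure is a whole smooth fibre transversal to $D$.

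**Lemma 1.** A complete algebraic field preserving $f$ induces a vector field on $\mathbb P^1$. Every fibre over a point where this field is nonzero is ordinary.

*Proof.* The induced algebraic field on $f(X)$ is complete, so it extends by zero to $\mathbb P^1$. The flow carries the given fibre to general ones. Hence it is reduced and isomorphic to a general fibre. The other components of the completed fibre lie in $D$ and can be contracted by (F5). The remaining curve meets the boundary in as many points as a general fibre, hence transversally. By adaptedness, nothing was contracted. ∎

**Lemma 2.** Suppose a minimal completion has rational components, and all its vertices of valency at most 2 have weight at most $-2$. Then the fibrations, up to affine substitution, correspond bijectively to the forks whose centre has weight at least $-1$.

*Proof.* By (F4), every adapted completion dominates this one. It therefore has no $0$-vertex of valency at most 2, and its fibre at infinity is a fork. That fibre is not negative definite, so it contains a vertex of valency at least 3 of the minimal graph. This vertex is the centre $E$, and the tips are already tips in the minimal graph. The fibre is thus obtained by $E^2+1$ successive blow-ups along $E$ at its third intersection point. Conversely, these blow-ups produce a fibration by (F3). ∎

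*Remark.* The omission in [KKL] comes from assuming that such a centre has weight exactly $-1$. This assumption enters the proof of (F1) only through [KKL, Proposition 6.10], for the generator of a $\mathbb C^*$-action on a surface that has a fibration and satisfies the hypothesis of Lemma 2. Such a surface has finitely many fibrations up to affine substitution, so $\mathbb C^*$ preserves each. Thus (F1) is unaffected.

## 3. Theorem A: (a) implies (d)

Assume (a). Then no curve in $X$ is $G$-invariant.

### Step 1. There are two independent fibrations

Otherwise all complete algebraic fields preserve one fibration $f$. By Lemma 1, all its nonempty fibres are ordinary, and $f$ omits at most two values in $\mathbb P^1$. On an adapted completion, $D$ consists of the horizontal part and one or two whole fibres.

If the horizontal part consists of sections, elementary transformations turn one of them into a $0$-vertex of valency at most 2. Otherwise it is a smooth double section $H$, ramified only at forks. There are then two forks and $H$ is rational. Contracting to a Hirzebruch surface raises $H^2$ by 4. The resulting self-intersection is 4 by adjunction, so $H^2=0$. In both cases (F3) gives a second fibration.

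### Step 2. There are no bad vertices

Call a vertex of a minimal completion *bad* if it is irrational, or has valency at least 3 without being a fork centre. Suppose $V$ is bad. By (F3) and (F4), no fibration has a pole along $V$.

On a common resolution, the fibres at infinity of two independent fibrations meet. They lie in one connected component $B$ of $D-V$, and $B$ supports a divisor of positive square. By the Hodge index theorem, all other connected components are negative definite. This singles out $B$ on every completion, compatibly with pull-back, and $B$ contains the fibre at infinity of every fibration.

Given $f$, an independent fibration has a pole on some horizontal component of $f$. So every fibration has a horizontal component in $B$, and the closure of every ordinary fibre meets $B$.

Suppose a curve $Z\subset X$ has closure disjoint from $B$. Then $Z$ lies in a non-ordinary fibre of every fibration. By (F1) and Lemma 1 it is $G$-invariant, a contradiction. We now construct such a curve.

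*There is a fibration for which $V$ is vertical.* Suppose $V$ is horizontal for $f$, and take an adapted completion. The horizontal part consists of two sections, $V$ and $H\subset B$, and the fibre at infinity is a $0$-vertex between them.

- If $H$ has valency at most 2, blow up $V\cap H$ if it is nonempty, and arrange $H^2=0$.
- If $H$ is a fork centre, arrange $H^2=-1$.

In both cases (F3) gives a fibre disjoint from $V$, as required. In the remaining case the completion is minimal and $H$ is bad. An independent fibration would then have no pole on $V\cup H$, which is impossible.

Now let $V$ lie in a fibre $\Phi$ on an adapted completion, and let $H$ denote the whole horizontal part of $D$. Then $V$ is rational, of valency at least 3, and $H\cdot\Phi\le2$. Call a connected component of $\Phi-V$ a *branch*, and call it *free* if it misses $H$. Free branches miss $B$. Moreover,

$$3\le \operatorname{val}(V)\le \#(H\cap\Phi)+\#\{\text{free branches}\}.\tag{1}$$

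A free branch not contained in $D$ has a component outside $D$ that meets $D$. This gives the required $Z$.

Suppose instead that all free branches lie in $D$. By adaptedness and (F5), they contain no $(-1)$-curves. Contract $(-1)$-curves of $\Phi$ other than $V$ for as long as possible. The free branches are untouched, and by (1) there is at least one. So $V$ becomes the only $(-1)$-curve of a reducible fibre. It has multiplicity at least 2, and at most two neighbours in the fibre.

If each local branch of $H$ has intersection number one with $\Phi$, then $H$ never meets $V$ during this process. No branch disappears, so $V$ keeps at least three neighbours. This is a contradiction.

Otherwise $H\cap\Phi$ is one point. By (1), $V$ has valency 3 and exactly two free branches. All other branches disappear, so $H$ finally meets $V$. Thus $V$ has multiplicity 2 and its two neighbours have multiplicity 1. After contracting $V$, these neighbours are the only possible $(-1)$-curves. By (F5) both are $(-1)$-curves, so they form the whole fibre. Hence the free branches were $(-2)$-tips and $V$ is a fork centre. This is again a contradiction.

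### Step 3. The remaining graphs

A minimal graph is now a chain, a cycle, or a chain $\Gamma_0$ with forks at one or both ends. With two forks, $\Gamma_0$ may be empty. If the chain is not negative definite, it has a nonnegative weight, and blowing up gives type I, III or IV.

If $\Gamma_0$ is negative definite or empty, Lemma 2 and Step 1 give two forks with centres of weight at least $-1$. If they share their centre, the graph is $S_m$. Otherwise their fibres at infinity must meet, so $\Gamma_0$ is empty. The centres cannot both have nonnegative weight, since blowing up their intersection would then separate the two fibres. This gives type V.

Finally, suppose the minimal graph is a cycle. Every completion is then a cycle with contractible trees attached. On an adapted completion, the fibre at infinity is not negative definite, so it contains a vertex of the cycle. It is therefore a $0$-vertex, and we contract the trees. If this vertex has two distinct neighbours, elementary transformations give type II.

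We may thus assume that independent fibrations $f,g$ both give cycles of length two. Write the cycle for $f$ as $F+H$, with $F^2=0$, $F\cdot H=2$ and $H^2=h$. The horizontal component $H'$ of $g$ differs from $H$, since $g$ has a pole on $H$. So $H'$ is $F$, or the exceptional curve of a weighted blow-up of a node of $F+H$.

Let $s>0$ and $t\ge0$ be the orders of $F$ and $H$ along $H'$. A general fibre $\Gamma$ of $g$ meets $H'$ transversally twice. On the completion for $f$ this gives
$$\Gamma\cdot F=2s,\qquad \Gamma\cdot H=2t,\qquad\Gamma^2=4st.$$
Since $\Gamma$ is equivalent to a combination of $F$ and $H$, the first two equations give $\Gamma^2=4st-hs^2$. Hence $h=0$, and we have type II. ∎

## 4. Theorem A: the other implications

**(d) implies (c).** We find finitely many fibrations such that, at each point of $D$, one of them tends to infinity. Together they define a proper, hence finite, morphism.

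In types I–IV, start at a $0$-vertex. By elementary transformations give a neighbour weight $0$, or weight $-1$ if it is a fork centre. Continue along the graph, in each direction, recording the fibrations from (F3). The two-vertex cycle needs no transformation. For $q\in D$, all transformations before the first vertex or fork containing $q$ are isomorphisms near $q$. The fibration recorded at that step tends to infinity at $q$.

In types V and $S_m$, use Lemma 2. The fibration of a fork tends to infinity on that fork, except possibly at the third intersection point of the centre. There is no exception when the centre has weight $-1$. These sets cover $D$.

**(c) implies (a).** Let $\Sigma$ consist of the singular points and the points where $L$ does not span the tangent space. It is a proper Zariski closed subset, and it is $G$-invariant by (F6). A curve in $\Sigma$ would be horizontal for some fibration $f$. Then $\Sigma$ would contain the general orbits of $v_f$, which is impossible. So $\Sigma$ is finite, and is fixed pointwise. Its connected complement $\Omega$ is one orbit.

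It remains to prove (b). Let $K=\mathbb C(X)$. Let $K_0$ be the subfield generated by all fibrations and their iterated derivatives along $L$.

**Lemma 3.** $K_0=K$.

*Proof.* Put $k=[K:K_0]$. For any fibration $f$, the extension defines a map of degree $k$ from the completed geometric generic fibre $\mathbb P^1$ to another curve. Since $v_f$ descends, this map is unramified where $v_f\ne0$. By Riemann–Hurwitz it is totally ramified at the punctures. Hence $K/K_0$ has ramification index $k$ along every horizontal boundary component of every fibration.

*Types I–IV.* The construction above gives a $0$-vertex that is horizontal for one fibration and a simple pole of another. So $k=1$.

*Type $S_m$.* Let $f_i$ correspond to the fork omitting $T_i$, and put $p_i=E\cap T_i$. If $m=-1$, then $T_3$ is horizontal for $f_3$ and a simple pole of $f_1$.

If $m\ge0$, then $u=f_1/f_2$ is a unit near $p_3$, and $u|_E$ has divisor $(2m+3)(p_1-p_2)$. Thus $u-u(p_3)$ defines a smooth curve transversal to $E$ at $p_3$. This function has order one on the last exceptional curve of the $m+1$ blow-ups along $E$ at $p_3$. That curve is horizontal for $f_3$, so $k=1$.

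*Type V.* The centre $E'$ of weight $m$ is horizontal for one fibration and a double pole of the other. So $k\le2$. If $k=2$, the involution of $K/K_0$ acts on $X$, which is finite over these two fibrations. It acts on the unique minimal completion and fixes $E'$ pointwise. It therefore lifts through the blow-ups of Lemma 2. There it fixes pointwise the horizontal components of both fibrations, and these meet transversally. This is impossible for a nontrivial involution. ∎

Any finitely many elements of $G$ lie in one family $\mathbb C^n\to G$ given by a product of flows. Consequently, finitely many Zariski open conditions on the image of a tuple can be achieved simultaneously if each can be achieved separately.

Fix independent fibrations $f,g$, and distinct points $x,y\in\Omega$. By Lemma 3, finitely many iterated derivatives of fibrations separate the points of a dense open set. Move $x,y$ into that set. It follows that some fibration $h$ and some $\gamma\in G$ satisfy $h(\gamma x)\ne h(\gamma y)$.

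We can then separate the pair by $f$. This is clear if $h$ and $f$ are dependent. Otherwise move the pair so that $h(x)\neq h(y)$ and $v_h(f)(x)\ne0$. The flow of $(h-h(y))v_h$ fixes $y$ and changes $f(x)$. The same applies to $g$.

So any tuple of distinct points of $\Omega$ can be moved to one on which $f$ and $g$ are injective and $v_f,v_g$ are pointwise independent. There the fields $a(f)v_f$ and $b(g)v_g$ span the tangent space of the configuration space. All orbits in this connected space are therefore open. This proves (b) and completes Theorem A. ∎

## 5. Proof of Theorem B

Suppose $L$ has finite codimension. Then $L$ spans $TX$ at a general point of every curve $Z$. Otherwise it would lie in the kernel of a nonzero $\mathcal O(X)$-linear map $\mathrm{Vec}(X)\to\mathbb C(Z)$, and such a kernel has infinite codimension. So (a) holds.

From now on $X$ is smooth and satisfies Theorem A. Call $X$ *unimodular* if every field in $L$ has constant divergence for some multivalued form
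$$\omega=e^{-\int\theta}\omega_0,$$
where $\omega_0\neq0$ is a rational 2-form and $\theta$ is a closed rational 1-form.

In that case $\operatorname{div}v_f=0$ for every fibration $f$, because $\operatorname{div}(fv_f)=f\operatorname{div}v_f$. Also $L$ has infinite codimension: for $g$ independent of $f$, the divergences of the fields $g^nv_f$, $n\geq1$, are linearly independent.

**Lemma 4.** $X$ is unimodular if and only if $\bar\kappa(X)\ge0$ or $X$ has type $S_{-1}$. Types I, III and $S_m$ with $m\ge0$ are never unimodular.

*Proof.* Suppose $X$ is unimodular. It has no $\mathbb C$-fibration, because the complete fields $a(f)yv_f$ would have divergence $a(f)v_f(y)$. This excludes types I and III, where a $0$-vertex can be moved to a free end. In type II, Riemann–Roch gives $h^0(K_Y+D)\ge1$.

For a $\mathbb C^*$-fibration with fibre coordinate $y$, the equation $\operatorname{div}v_f=0$ gives $\omega=a(f)\,df\wedge dy/y$ locally. Define
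$$\operatorname{ord}_C\omega=\operatorname{ord}_C\omega_0-\operatorname{res}_C\theta.$$
This order is $0$ on horizontal curves in $X$ and $-1$ on horizontal boundary components. By (c), it is $0$ on every curve in $X$. The residue divisor of $\theta$ is numerically trivial, by the residue theorem on general curves. Hence
$$K_Y+\sum_{C\subset D}a_CC\equiv0,\qquad a_C=-\operatorname{ord}_C\omega\in\mathbb C.$$

In types IV and V, one fork centre is horizontal for some fibration, so its coefficient is 1. Adjunction, applied successively along the graph, gives coefficient $1/2$ on the tips and $1$ elsewhere. As $Y$ is rational, $2(K_Y+D)$ is effective, so $\bar\kappa\ge0$.

In type $S_m$, adjunction gives $a_{T_i}=a_E/2$ and $a_E=(2m+4)/(2m+3)$. Thus
$$K_Y^2=\frac{2(m+2)^2}{2m+3}.$$
Numerator and denominator are coprime, so $m=-1$.

Conversely, assume $\bar\kappa\ge0$ or type $S_{-1}$. There is a nonzero regular $d$-canonical form $\sigma$ on $X$, with $d$ even, whose poles have order at most $d$ on the horizontal components of every fibration. If $\bar\kappa\ge0$, take a logarithmic pluricanonical form. In type $S_{-1}$, Riemann–Roch gives a section of $K_Y+2E+T_1+T_2+T_3$. Its square works, since the horizontal components are the $T_i$.

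Restriction to general fibres shows that every fibration has general fibre $\mathbb C^*$, and that $\sigma=\alpha\,(dy/y)^d$ for a rational $d$-differential $\alpha$ on the base. By (c), $\sigma$ has no zeros on $X$. So $\alpha$ has no zeros or poles at ordinary values.

A complete field preserving this fibration preserves $(dy/y)^d$. If its induced field on the base is nonzero, it is $cz\partial_z$ or $\partial_z$ in a suitable coordinate. By Lemma 1, $\alpha$ is then a multiple of $z^n dz^d$ or of $dz^d$, respectively. In all cases the flow multiplies $\sigma$ by constants. By (F1) we may take $\omega=\sigma^{1/d}$. ∎

**Proposition 5.** If $X$ is not unimodular, then $a\,\mathrm{Vec}(X)\subset L$ for some nonzero $a\in\mathcal O(X)$.

We use two classical results on the Lie algebra $W$ of formal vector fields at a point of a surface, with tangent space $T$.

- **Lie–Cartan** (see [GQS]). A closed, transitive, infinite-dimensional subalgebra of $W$ whose linear isotropy contains $\mathfrak{sl}_2$ either equals $W$, or has constant divergences for some formal volume form.
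- **Rudakov** [R]. The $W$-module induced from a finite-dimensional irreducible $\mathfrak{gl}(T)$-module is irreducible, unless that module is one of the $\Lambda^jT$.

*Proof.* **Jets.** Fix independent fibrations $f,g$ and a rational 2-form $\omega_0\ne0$. Let $U$ be the open set where $\omega_0$ is a volume form and $df\wedge dg$ and $v_f\wedge v_g$ are nonzero. Define a rational 1-form $\theta$ by
$$\theta(v_f)=\operatorname{div}_{\omega_0}v_f,\qquad\theta(v_g)=\operatorname{div}_{\omega_0}v_g.$$

At $p\in U$, the linear parts of $(f-f(p))v_f$ and $(g-g(p))v_g$ generate $\mathfrak{sl}_2$. Suppose $L$ had constant divergences for a formal form $e^{-\phi}\omega_0$. Those of $v_f,v_g$ would vanish, so $d\phi=\theta$, and $X$ would be unimodular. By Lie–Cartan, $L$ is therefore dense in the formal fields at every $p\in U$.

**A differential operator with values in $L$.** Choose fibrations $f_1,\dots,f_N$ with $\mathcal O(X)$ finite over $R=\mathbb C[f_1,\dots,f_N]$. Write $R=\mathbb C[t_1,\dots,t_N]/J$ and $v_i=v_{f_i}$. By density, some $w\in L$ is not killed by $\operatorname{ad}v_N\cdots\operatorname{ad}v_1$. The formula
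$$Q\big(a_1(t_1)\cdots a_N(t_N)\big)=\operatorname{ad}(a_N(f_N)v_N)\cdots\operatorname{ad}(a_1(f_1)v_1)\,w$$
defines a nonzero linear map $Q:\mathbb C[t]\to L$.

By the Leibniz rule, $Q(h)=\sum_{|\alpha|\le N}(\partial^\alpha h)(f_1,\dots,f_N)\,e_\alpha$ with $e_\alpha\in\mathrm{Vec}(X)$. So $Q(J^{N+1})=0$. As in Kashiwara's lemma, take $s\geq0$ maximal with $Q(J^s)\ne0$, and take $j\in J^s$ with $Q(j)\ne0$. Then $h\mapsto Q(jh)$ descends to a nonzero differential operator
$$P_0:R\to\mathrm{Vec}(X),\qquad P_0(R)\subset L.$$

**All differential operators.** Invert an element of $R$ to obtain a smooth algebra $R'$ such that the preimage $X'$ of $\operatorname{Spec}R'$ is étale over it and lies in $U$. Let $\mathcal D$ be the ring of differential operators on $R'$. Let $\mathcal E$ be the finitely generated right $\mathcal D$-module of differential operators $R'\to\mathrm{Vec}(X')$. Put
$$\mathcal M=\{P\in\mathcal E:\ P(I)\subset L\text{ for some nonzero ideal }I\subset R\}.$$

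Every element of $\mathcal D$ maps some nonzero ideal of $R$ into a prescribed nonzero ideal: clear denominators and take a high power. So $\mathcal M$ is a $\mathcal D$-submodule. It contains $P_0$, and it is stable under $P\mapsto\operatorname{ad}w\circ P$ for $w\in L$.

For a general point $q\in\operatorname{Spec}R'$, étaleness gives a decomposition of $L$-modules
$$\mathcal E/\mathcal E\mathfrak m_q=\bigoplus_{p\mapsto q}\Delta_p.$$
In local coordinates at $p$, the classes of the operators $h\mapsto(\partial^\alpha h)\partial_i$ form a basis of $\Delta_p$. Constant fields act by raising $\alpha$. A field $w$ vanishing at $p$ acts on the order-zero part by
$$u\mapsto[w,u](p)-(\operatorname{div}w)(p)\,u.$$
So $\Delta_p$ is induced from $T_p\otimes\Lambda^2T_p$. By Rudakov's theorem and density of jets, it is an irreducible $L$-module.

These summands are pairwise non-isomorphic. Indeed, by 2-transitivity and (F6), some $w\in L$ vanishes at $p$ and not at another given point $p'$. It acts locally finitely on $\Delta_p$, but not on $\Delta_{p'}$.

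As $q$ is general, $P_0$ projects nontrivially to every summand. So $\mathcal M$ surjects onto their sum, and $\mathcal E/\mathcal M$ has zero general fibre. Generic freeness, applied to the graded module of a good filtration, shows that $\mathcal E/\mathcal M$ is $R'$-torsion.

Apply this to the operators $h\mapsto hu$, where $u$ runs over finitely many generators of the $R$-module $\mathrm{Vec}(X)$. We obtain a nonzero $a\in R$ with $a\,\mathrm{Vec}(X)\subset L$. ∎

*End of the proof of Theorem B.* Suppose $X$ is not unimodular. The nonzero ideal $I=\{a:a\,\mathrm{Vec}(X)\subset L\}$ is $L$-stable, because
$$w(a)u=[w,au]-a[w,u].$$
Its zero set is thus $G$-invariant, and lies in the finite fixed set $\Sigma$. So $L$ has finite codimension, and $L=\mathrm{Vec}(X)$ exactly when $\Sigma$ is empty.

The closed Lie algebra generated by complete holomorphic fields contains $(a\circ\gamma)u$ for all $a\in I$, all $\gamma\in\mathrm{Aut}_{\rm hol}(X)$ and all holomorphic fields $u$. If this group is transitive, finitely many functions $a\circ\gamma$ have no common zero. By Cartan's Theorem B they generate the unit ideal, which gives the DP. Conversely, the DP implies transitivity [V]. ∎

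## 6. Proof of Theorem C

We show that every smooth point $p$ is *movable*, meaning that some complete holomorphic field is nonzero at $p$. Small flows then move any finite set of smooth points into $\Omega$, and Theorems A and B apply.

We work on the resolution. We use only three properties: $D=C_0+\dots+C_n$ is a chain of rational curves, no $(-1)$-curve misses $D$, and $p$ lies on no complete curve in $Y\setminus D$.

**Charts.** A *chart of index $i$* is such a pair with $C_{i-1}^2=C_i^2=0$. The two pencils give a birational morphism
$$\pi=(x,y):Y\to\mathbb P^1\times\mathbb P^1,$$
where $x$ and $y$ have poles $C_{i-1}$ and $C_i$. Normalize $x=0$ on $C_{i+1},\dots,C_n$ and $y=0$ on $C_0,\dots,C_{i-2}$. Then $C_{i+1}$ is the proper transform of the line $x=0$, and all centres of $\pi$ lie over the affine coordinate axes. By §4 a chart of index 1 exists. We assume $n\ge2$, since otherwise $X=\mathbb C^2$.

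Elementary transformations at $C_i$ lead to a chart of index $i+1$, with coordinates
$$x'=y-y_0,\qquad y'=P(y)/x.\tag{2}$$
Here $y_0$ is the value of $y$ on $C_{i+2}$, or $y_0=1$ if $i+1=n$, and $P$ is rational. The second formula holds because $x$ and $y'$ have opposite divisors on a general fibre of $y$.

**Twists.** The map $(x,y)\mapsto(x,e^{\varepsilon x}y)$ fixes both axes pointwise. Blow up the images of the centres of $\pi$, including infinitely near ones. This gives a new chart with the same graph and a biholomorphic open surface. We call it a *twist*. It preserves movability and the three properties above.

If $\pi(p)=(0,\rho)$ with $\rho\ne0$, a twist changes the tangent direction at $(0,\rho)$ of the line $y=\rho$. After a general twist, the proper transform of that line misses $p$.

**Lemma 6.** If $y(p)\ne0$ and no component of $D$ is contracted to $\pi(p)$, then $p$ is movable.

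*Proof.* We use the complete field $h(y)x\partial_x$. Here $h$ is a polynomial that is nonzero at $y(p)$ and vanishes to high order at all other $y$-coordinates of centres. This field lifts through every centre off the line $y=y(p)$.

If $x(p)\ne0$, first twist so that this line contains no centre. The lifted field then moves $p$.

Let $\pi(p)=(0,\rho)$. All blow-ups over this point lie on the proper transform of $x=0$, since no $(-1)$-curve misses $D$. Locally $Y\setminus D$ is thus the minimal resolution of $xz=(y-\rho)^k$. The field $x\partial_x$ becomes $x\partial_x-z\partial_z$, which vanishes only at $x=z=0$. For $k\ge2$ that point is replaced by complete curves, which miss $p$. For $k=1$ it lies on the proper transform of $y=\rho$, which misses $p$ after a twist. ∎

Start in a chart of index 1, and translate $y$ so that $y(p)\ne0$. If Lemma 6 does not apply, then $\pi^{-1}(\pi(p))$ is a tree containing $C_3\cup\dots\cup C_n$. Every component through $p$ meets this connected subcurve, so there is exactly one such component $Z$. Hence the following holds for $i=1$:

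$(*)$ The curve $Z\ni p$ meets $D$, and does so only in $(C_{i+1}\cup\dots\cup C_n)\setminus C_i$. Near $p$, the function $xy$ vanishes only on $Z$.

Suppose $(*)$ holds in a chart where Lemma 6 does not apply. Then $\pi$ contracts $Z$ to a point of $x=0$, and there are two cases.

*Case 1: $\pi(p)=\pi(C_{i+2})=(0,y_0)$.* Then $Z$ misses $C_{i+1}$, because the fibre $x=0$ has normal crossings. If $y_0\ne0$, twist so that the proper transform of $y=y_0$ misses $p$. Now $y-y_0$ vanishes near $p$ only on $Z$; for $y_0=0$ this is part of $(*)$. By (2), $(*)$ holds in the next chart.

*Case 2: $\pi(p)=(0,0)$ and $y_0\ne0$.* Then $Z$ meets $C_{i+1}$, so $y'$ is nonconstant on $Z$. By (2) and $(*)$, near $p$ the function $y'$ can vanish only on $Z$. Its zero set is a divisor, so $y'(p)\ne0$. Also $x'(p)=-y_0\ne0$. Lemma 6 applies in the next chart.

Case 1 can occur only finitely often, so $p$ is movable. ∎

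## 7. Proof of Theorem D

On the Hirzebruch surface $\mathbb F_m$, take a section $E$ of square $m$ and three fibres. Blow up two general points on each fibre, and let $T_i$ be the proper transforms. By Nakai's criterion, $3E+T_1+T_2+T_3$ is ample. Its complement is a smooth affine surface of type $S_m$.

By (F4), every completion dominates this one. So no completion has a nonnegative vertex of valency at most 2, and the only minimal graph is $S_m$. For $m\ge0$ this excludes every graph in [KKL, Theorem 1.4].

### Explicit surfaces of type $S_0$

Write $\mathbb P^1=\{\ell_1+\ell_2+\ell_3=0\}\subset\mathbb P^2$. Choose $P_i=t^2+a_it+b_i$ with six distinct roots and distinct $a_i$. Assume that $P_i\ne P_j$ at the roots of $P_k$, whenever $\{i,j,k\}=\{1,2,3\}$. Blow up the six points $\ell_i=P_i(t)=0$ in $\mathbb P^1\times\mathbb C$, and remove the proper transforms of the lines $\ell_i=0$. The result $X$ has type $S_0$.

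With $u_i=P_i/\ell_i$ and $s=\ell_i/\ell_j$, put
$$f_k=\ell_k(u_i+u_j)=-(1+s)(P_i/s+P_j),\qquad
\eta_k=s\big(\partial_tf_k\,\partial_s-\partial_sf_k\,\partial_t\big).$$
The function $f_k$ is regular on $X$. Setting $r=(1+s)t$ identifies the general fibre $f_k=c$ with the projective conic
$$r^2+(a_i+a_js)r+(1+s)(b_i+b_js)+cs=0$$
minus its two points with $s=-1$. In a coordinate $y$ on this $\mathbb C^*$,
$$\eta_k=\pm\sqrt{\delta_k}\;y\partial_y,\qquad\delta_k=(a_i-a_j)^2+4f_k.$$
By Lemma 2, the $f_k$ are the only fibrations, up to affine substitution.

The form $ds\wedge dt/s$ is a volume form off the two exceptional curves over $\ell_k=0$, so $\eta_k$ is regular there. On the exceptional curve over a root $t_0$ of $P_k$, use the coordinate $z=(t-t_0)/(1+s)$. There $f_k$ has a simple zero and
$$f_k\eta_k=(P_i-P_j)(t_0)^2\,\partial_z\ne0.$$
So $w=f_k\eta_k$ is regular on $X$. Every regular function is killed by $w\prod_{j=1}^n(w^2-j^2f_k^2\delta_k)$ for some $n$. Along each trajectory this is a linear differential equation with constant coefficients, so $w$ is complete.

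The three values given by $f_k=0$, $\delta_k=0$ and $f_k=\infty$ are distinct and not ordinary. By (F1) and Lemma 1, every complete algebraic field is therefore $\rho(f_k)\eta_k$ for some $k$, where $\rho$ is rational and $\rho(0)=0$.

No nonzero field of this form generates an algebraic action, since $\rho(f_k)^2\delta_k$ is nonconstant. The group $\mathrm{Aut}(X)$ acts on the unique minimal completion and preserves an ample divisor, so it is linear algebraic. Hence it is finite.

**General members have the ADP.** A common zero of the three fields $f_k\eta_k$ has $\ell_1\ell_2\ell_3\ne0$. For each pair $i\ne j$ it satisfies
$$u_i+u_j=0\quad\text{or}\quad\partial_t(u_i+u_j)=0.$$
For fixed $(\ell,t)$, any such choice imposes three independent affine-linear conditions on the six coefficients $a_i,b_i$. Since $(\ell,t)$ has only two parameters, there is no common zero for general coefficients. Theorem B gives the ADP.

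**A fixed point.** Take
$$P_1=t^2+t+1,\qquad P_2=t^2-t+1,\qquad P_3=t^2+2,$$
and let $p$ be the point $\ell=(1:1:-2)$, $t=0$. Then $f_1(p)=f_2(p)=0$, so all complete fields $\rho(f_k)\eta_k$ with $k=1,2$ vanish at $p$.

The function $f_3$ has a critical point at $p$, with Hessian determinant $12$ in the coordinates $(s,t)$. So $\eta_3$ has an isolated zero at $p$. If $\rho(f_3)\eta_3$ is regular, then $\rho$ has no pole at $f_3(p)$, and this field also vanishes at $p$. Hence $G$ fixes $p$. ∎

## References

- [A1] R. Andrist, *The density property for Gizatullin surfaces with reduced degenerate fibre*, arXiv:1701.03373.
- [A2] R. Andrist, *Holomorphic automorphisms of Markov-type surfaces*, arXiv:2502.15101.
- [AKP] R. Andrist, F. Kutzschebauch, P.-M. Poloni, *The density property for Gizatullin surfaces of type $[[0,0,-r_2,-r_3]]$*, arXiv:1510.08771.
- [D] F. Donzelli, *Algebraic density property of Danilov–Gizatullin surfaces*, arXiv:1009.4209.
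- [FKZ] H. Flenner, S. Kaliman, M. Zaidenberg, *Birational transformations of weighted graphs*, in Affine Algebraic Geometry, Osaka Univ. Press, 2007.
- [FM] G. Freudenburg, L. Moser-Jauslin, *Embeddings of Danielewski surfaces*, Math. Z. 245 (2003).
- [Gi] M. Gizatullin, *Quasihomogeneous affine surfaces*, Math. USSR Izv. 5 (1971).
- [GQS] V. Guillemin, D. Quillen, S. Sternberg, *The classification of the irreducible complex algebras of infinite type*, J. Analyse Math. 18 (1967).
- [KK1] S. Kaliman, F. Kutzschebauch, *Density property for hypersurfaces $UV=P(\bar X)$*, Math. Z. 258 (2008).
- [KK2] S. Kaliman, F. Kutzschebauch, *Criteria for the density property of complex manifolds*, Invent. Math. 172 (2008).
- [KKL] S. Kaliman, F. Kutzschebauch, M. Leuenberger, *Complete algebraic vector fields on affine surfaces*, Internat. J. Math. 31 (2020), arXiv:1411.5484.
- [N] T. Nagano, *Linear differential systems with singularities and an application to transitive Lie algebras*, J. Math. Soc. Japan 18 (1966).
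- [R] A. Rudakov, *Irreducible representations of infinite-dimensional Lie algebras of Cartan type*, Math. USSR Izv. 8 (1974).
- [V] D. Varolin, *The density property for complex manifolds and geometric structures II*, Internat. J. Math. 11 (2000).
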